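# Unitarity, Quantized Equations of Motion and Currents for Time-Space Noncommutativity

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether a theory with time-space noncommutativity admits a unitary, covariant perturbation expansion in which the classical equations of motion and currents hold for Green's functions. For scalar fields with a cutoff interaction, we construct two such expansions to all orders.

In the first, the modified Feynman rules are supplemented by a real measure, which unitarity determines uniquely. The S-matrix factorizes causally and obeys the Ward identities of all affine field transformations. The second expansion obeys in addition the Ward identities of all nonlinear transformations with unit Jacobian, but does not factorize causally. We prove that no unitary expansion has both advantages.

Finally we show, in a model without cutoff, that two earlier proposals are not unitary at second order in the coupling. The omission of closed retarded cycles fails at two loops, and the Yang-Feldman approach fails at one loop.

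## Introduction

Limits on the localization of events suggest replacing the coordinates of spacetime by operators with $[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$ [1]. Fields then interact through the star product. If time takes part in the noncommutativity, the interaction is nonlocal in time, and the familiar methods of quantization cease to agree.

The modified Feynman rules [2] are then not unitary [3]. Time-ordered perturbation theory [1, 4] is unitary, but violates the Ward identities of noncommutative QED (NCQED) [5], the classical equations of motion and the remaining Lorentz symmetry [6]. Ordering in a light-cone variable restores this symmetry, but replaces the classical action by a different one already on the tree level [7]. The perturbative reduction to a Hamiltonian system [8] rests on a choice of time. The Yang-Feldman approach gives a hermitian interacting field [9], but obstructions to a unitary S-matrix are known at fourth order in the coupling [10, 11].

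Our starting point is the work of Reichenbach [6, 12]. He traced the difficulties to diagrams with a closed cycle of retarded propagators and proposed to omit them. His argument for unitarity is the identity $\mathcal R[0,j]=1$ for the generating functional of the retarded functions. This identity expresses unitarity if $\mathcal R$ is built from an S-matrix and its adjoint. We will see that omitting the cycles destroys this property.

We therefore construct the S-matrix directly. Four requirements, made precise in chapter 1, are considered: unitarity (U), causal factorization (C), equations of motion and linear currents (E), and nonlinear Ward identities (W).

| | (U) | (C) | (E) | (W) |
|---|---|---|---|---|
| Modified Feynman rules | no | yes | up to a constant Jacobian | yes |
| Real measure (Proposition 2.1) | yes | yes | yes | no |
| Polar part (Proposition 3.1) | yes | no | yes | yes |

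Both new theories are covariant and have the tree diagrams of the classical action. By Proposition 4.1, no theory satisfies all four requirements.

Several of our tools are old. DeWitt introduced a measure which removes closed retarded cycles in local theories [13], and it is the one-loop term of ours. Order by order repairs of unitarity go back to early work on nonlocal fields [14] and to causal perturbation theory [15], and we claim no novelty for the polar decomposition as such. We use Veltman's largest time argument [16] and the calculus of regular functionals (see [17]). Field equations are written as an invariance of the S-matrix, as in [18]. What we believe to be new is the all-order measure with its Ward identities, the Ward identities of the polar part, the incompatibility result and the two counterexamples.

The propositions of chapters 2 to 4 are exact statements on formal power series with a cutoff. Like [6], we do not treat renormalization. The application to NCQED in section 3.2 is conditional beyond the tree level.

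Chapter 1 fixes the framework, and chapters 2 and 3 contain the two constructions. Chapter 4 shows that they cannot be merged. In chapter 5 we return to the earlier proposals.

## 1 Implementing noncommutativity: Regular interactions

### 1.1 Functionals and operators

Let $\phi^a$ be a finite multiplet of real massive scalar fields. The index $a$ includes the spacetime point, repeated indices are summed and integrated, and $\delta_a=\delta/\delta\phi^a$. The action is $S=S_0+F$, with $S_0=-\frac12\phi K\phi$ and $K=\Box+m^2$. We write $R$ for the retarded propagator, $KR=1$, and
$$A=R^T,\qquad \Delta=R-A,\qquad D=\tfrac12(R+A),\qquad u=-i\hbar .$$

A functional is *regular* if it is a polynomial in $\phi$ with Schwartz kernels. An interaction such as $g\int\phi\star\dots\star\phi$ becomes regular if $\phi$ is replaced by $\chi\phi$, where $\chi$ is a real operator with Schwartz kernel. This is our ultraviolet and infrared cutoff. The constructions apply to every real regular $F$, hence to every $\theta^{\mu\nu}$ and every such cutoff.

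Inserting the free quantum field into $B$ in symmetric (Weyl) order gives an operator $\hat B$. The adjoint corresponds to complex conjugation, which sends $u$ to $-u$. The operator product corresponds to
$$B\circ C=B\,\exp\Big(\frac u2\overleftarrow{\delta}_a\Delta^{ab}\overrightarrow{\delta}_b\Big)C. \tag{1.1}$$
We write $B\approx C$ if $B$ and $C$ agree on the solutions of $K\phi=0$, that is, if $\hat B=\hat C$.

A field transformation is a real vector field $X=X^a(\phi)\delta_a$ with polynomial coefficients whose kernels are Schwartz in all variables, including $a$. Then $XF$, $XS_0=-X^a(K\phi)_a$ and $\operatorname{div}X=\delta_aX^a$ are regular.

### 1.2 The modified Feynman rules

In this notation the S-matrix of [2] is
$$T(F)=\mathcal T e^{F/u},\qquad \mathcal T=e^{\tau},\qquad \tau=\frac u2R^{ab}\delta_a\delta_b=\frac u2D^{ab}\delta_a\delta_b. \tag{1.2}$$
The part $\Delta^{(1)}$ of the Feynman propagator appears when Weyl order is converted into normal order. We need three identities.

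First, $\mathcal T\phi^a\mathcal T^{-1}=\phi^a+uD^{ab}\delta_b$ and $KD=1$ give
$$\mathcal T\big[(XS_0)B+u\,\delta_a(X^aB)\big]=-(K\phi)_a\,\mathcal T(X^aB)\approx0. \tag{1.3}$$

Second, call $B$ *later* than $C$ if, for some $t$, the kernels of $B$ are supported at times $>t$ and those of $C$ at times $<t$. Between them $D=\Delta/2$, so that
$$\mathcal T(BC)=\mathcal TB\circ\mathcal TC. \tag{1.4}$$

Third, for a source term $\phi(J)=J_a\phi^a$ we have
$$\mathcal T\big(e^{\phi(J)/u}B\big)=T(\phi(J))\circ(\mathcal TB)(\phi+RJ). \tag{1.5}$$
Indeed, both sides equal $(\mathcal TB)(\phi+DJ)$ times the unitary $T(\phi(J))=\exp[(\phi(J)+\frac12JDJ)/u]$.

### 1.3 Quantized equations of motion and currents

A *perturbation theory* is a formal series
$$U(F)=1+\sum_{n\ge1}\frac1{n!}U_n(F,\dots,F),\qquad U_1(\phi(J))=\phi(J)/u .$$
The $U_n$ are symmetric, real-multilinear maps from real to complex regular functionals. Green's functions of elementary or composite operators are defined by coupling these to the action:
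$$\langle T\,\mathcal O_1\cdots\mathcal O_n\rangle=\frac{u^n\,\partial_{t_1}\cdots\partial_{t_n}\langle0|\hat U(F+\sum_i t_i\mathcal O_i)|0\rangle\big|_{t=0}}{\langle0|\hat U(F)|0\rangle}. \tag{1.6}$$
For $U=T$ this is the Gell-Mann–Low formula used in chapter 2 of [6].

The *Ward identity* for $X$ states that the derivative of $U$ in the direction $XS=XS_0+XF$ vanishes:
$$dU(F)[XS]\approx0\quad\text{for all }F. \tag{1.7}$$
Replacing $F$ by $F+\sum_i t_i\mathcal O_i$ and differentiating, we obtain
$$\langle T\,(XS)\,\mathcal O_1\cdots\mathcal O_n\rangle=i\hbar\sum_l\langle T\,\mathcal O_1\cdots(X\mathcal O_l)\cdots\mathcal O_n\rangle. \tag{1.8}$$
This is the classical equation $XS=0$ on the quantized level, with its contact terms.

Constant $X$ gives the equation of motion. Linear $X$ gives the bilinear equation for $\phi(y)\,\delta S/\delta\phi(x)$, as a distribution in $x$ and $y$. The conservation laws of linear symmetries are combinations of such equations. For example, the $U(1)$ current of [6] satisfies
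$$\partial^\mu j_\mu=i\,\frac{\delta S}{\delta\phi}\star\phi-i\,\phi^\dagger\star\frac{\delta S}{\delta\phi^\dagger}.$$
With a cutoff, (1.8) holds including whatever terms the cutoff adds to the classical law.

Our requirements are:

- **(U)** $\bar U(F)\circ U(F)\approx1$.
- **(C)** $U(F+G)\approx U(F)\circ U(G)$ if $F$ is later than $G$.
- **(E)** Equation (1.7) holds for all affine $X$, that is, for $X^a=f^a+L^a{}_b\phi^b$.
- **(W)** Equation (1.7) holds for all $X$ with $\operatorname{div}X=0$.

As $U$ starts with 1, (U) also implies $U\circ\bar U\approx1$. Condition (C) says that separate interactions compose in their temporal order. It does not assert causality inside a nonlocal vertex.

By (1.4), $T$ satisfies (C). By (1.3) with $B=e^{F/u}$,
$$dT(F)[XS]\approx-c\,T(F)\qquad\text{if }\operatorname{div}X=c\text{ is a constant}, \tag{1.9}$$
so $T$ also satisfies (W).

## 2 The approach of a real measure

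### 2.1 The concept

We keep the Feynman propagator and the classical vertices, and give the configurations a real weight $e^{\mu}$:
$$U(F)=\mathcal T\exp\big(F/u+\mu(F)\big). \tag{2.1}$$
We ask for unitarity in the presence of arbitrary sources. By (1.5) with $J=Kh$, this means $\bar U\circ U=1$ for all configurations, and not only for solutions.

A diagram with directed lines is *strongly connected* if every vertex can be reached from every other one along the arrows.

**Proposition 2.1.** *There is exactly one real formal series $\mu(F)$, without term of order zero, for which (2.1) satisfies $\bar U\circ U=1$. Moreover:*

1. *$\mu$ is a sum of strongly connected diagrams with vertices $F$, lines $R$ and an odd number of loops. Their weights are rational, independent of the model, and given by (2.5).*
2. *$U$ satisfies (U), (C) and (E) to all orders.*
3. *The map $F\mapsto U(F)$ commutes with orthochronous Poincaré transformations, and its tree diagrams are those of $T$.*

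By the last item, a Lorentz transformation that leaves $\theta^{\mu\nu}$ fixed changes only the cutoff. The proof occupies the next three sections.

### 2.2 Diagrammatic rules and unitarity

On $F(\phi_1)\cdots F(\phi_n)$ introduce the commuting operators
$$x_{ij}=\frac u2R^{ab}\frac{\delta}{\delta\phi_i^a}\frac{\delta}{\delta\phi_j^b},\qquad 1\le i,j\le n.$$
A monomial in the $x_{ij}$ is a diagram, each factor being a line from $i$ to $j$. We make the ansatz
$$\mu(F)=\sum_{n\ge1}\frac{1}{n!\,u^n}\,w_n(x)\,F(\phi_1)\cdots F(\phi_n)\Big|_{\phi_i=\phi},\qquad w_n(-x)=(-1)^nw_n(x). \tag{2.2}$$
Here $w_n$ is a power series, invariant under relabelling of the vertices. Only finitely many of its terms contribute, since $F$ is a polynomial. The parity condition makes $\mu$ real.

From now on the $x_{ij}$ are independent variables. For a set $I$ of $n$ labels, let $w_I$ be $w_n$ in the corresponding variables, and let $s_I=\sum_{i,j\in I}x_{ij}$. Put $z_I=1+w_I$ if $n=1$, and $z_I=w_I$ otherwise. If $U$ is expanded like (2.2), its coefficients are $t_\emptyset=1$ and
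$$t_I=e^{s_I}\sum_{\pi}\prod_{B\in\pi}z_B, \tag{2.3}$$
where $\pi$ runs over the partitions of $I$. By (1.1), the coefficients of $\bar U\circ U$ are
$$N_I=\sum_{J\subset I}(-1)^{|J|}\,t_J(-x)\,t_{I\setminus J}(x)\,\exp\sum_{i\in J,\;j\in I\setminus J}(x_{ij}-x_{ji}). \tag{2.4}$$

We need $N_I=0$ for $I\ne\emptyset$. The series $w_I$ occurs only in the terms $J=\emptyset$ and $J=I$, where it contributes $2w_I\cosh s_I$. Let $N_I^0$ be (2.4) with $w_I$ set to zero. The solution is the recursion
$$w_I=-\frac{N_I^0}{2\cosh s_I}. \tag{2.5}$$
Exchanging $J$ and $I\setminus J$ shows that $N^0_I(-x)=(-1)^{|I|}N_I^0(x)$. So $w_I$ has the required parity, and existence is proved. The first two weights are
$$w_1=-\tanh x_{11},\qquad w_2=-\frac{2\sinh x_{12}\,\sinh x_{21}}{\cosh x_{11}\,\cosh x_{22}\,\cosh(x_{11}+x_{12}+x_{21}+x_{22})}. \tag{2.6}$$

For uniqueness, let $\nu$ be the lowest order of the difference of two real solutions. Since $\bar\tau=-\tau$, comparison of the two unitarity relations at this order gives
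$$(e^{\tau}+e^{-\tau})\,\nu=0. \tag{2.7}$$
As $\tau$ lowers the degree in $\phi$, it follows that $\nu=0$.

### 2.3 Closed cycles and causal factorization

**Lemma 2.1.** *Let $I$ be the disjoint union of nonempty sets $I_1$ and $I_2$. Then $w_I$ vanishes if $x_{ji}=0$ for all $j\in I_2$, $i\in I_1$.*

*Proof:* We use induction on $|I|$. In $N_I^0$ the block $I$ is absent. All smaller blocks that meet both $I_1$ and $I_2$ vanish by the induction hypothesis. Hence every $t_J$ in $N_I^0$ factorizes:
$$t_J=t_{J\cap I_1}\,t_{J\cap I_2}\,\exp\sum_{i\in J\cap I_1,\;j\in J\cap I_2}x_{ij}.$$
Let $i\in I_1$ and $j\in I_2$. In the term $J$ of (2.4), the variable $x_{ij}$ now occurs only through $e^{-x_{ij}}$ if $j\in J$, and only through $e^{x_{ij}}$ if $j\notin J$. This holds whether or not $i\in J$. The sum over $J\cap I_1$ can therefore be performed separately, and gives the factor $N_{I_1}=0$. Thus $N_I^0=0$, and $w_I=0$ by (2.5). ∎

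Suppose a diagram is not strongly connected. Choose a vertex from which not all others can be reached, and let $I_2$ consist of it and of the vertices reachable from it. No line leaves $I_2$, so the monomial survives the substitution of the lemma. Its weight must therefore be zero.

A connected diagram with $n$ vertices and $k$ lines has $k-n+1$ loops. This number is odd by the parity of $w_n$, which proves item 1.

If $F$ is later than $G$, every line from a vertex $G$ to a vertex $F$ vanishes. Hence $\mu(F+G)=\mu(F)+\mu(G)$, with $\mu(F)$ later than $\mu(G)$. Equation (1.4) now gives (C).

The construction uses only $R$, so it is covariant. A diagram of $\mu$ with $l\ge1$ loops carries the factor $u^{l-1}$, like a Feynman diagram with $l$ loops. The tree level is thus unchanged, which proves item 3.

### 2.4 Equations of motion and currents

It remains to prove (E). We show that unitarity forces $e^\mu$ to transform as a density.

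**Lemma 2.2.** *For affine $X$,*
$$d\mu(F)[XS]=X\mu(F)+\operatorname{div}X, \tag{2.8}$$
*and $dU(F)[XS]\approx0$.*

*Proof:* Put $B=e^{F/u+\mu}$ and
$$\dot U=\mathcal T\big[B\,(XS/u+X\mu+\operatorname{div}X)\big].$$
By (1.3), $\dot U=-u^{-1}(K\phi)_a\mathcal T(X^aB)\approx0$. From $\phi^a\circ U=\phi^aU+\frac u2\Delta^{ab}\delta_bU$ and $D-\Delta/2=A$ we find
$$\mathcal T(X^aB)=X^a\circ U+u\,(LA)^{ab}\delta_bU.$$
Since $K\Delta=0$, a factor $K\phi$ can be moved freely through the product $\circ$. Therefore
$$\dot U=u^{-1}(XS_0)\circ U-\xi U,\qquad \xi=(K\phi)_a(LA)^{ab}\delta_b,$$
and $\xi$ is a real derivation of $\circ$. The functional $u^{-1}XS_0$ is imaginary, so that
$$\overline{\dot U}\circ U+\bar U\circ\dot U=-\xi(\bar U\circ U)=0.$$

Differentiating $\bar U\circ U=1$ shows that $dU(F)[XS]$ satisfies the same linear relation. So does the difference
$$dU(F)[XS]-\dot U=\mathcal T(\nu B),\qquad \nu=d\mu(F)[XS]-X\mu-\operatorname{div}X.$$
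As $\nu$ is real, its lowest order in $F$ obeys (2.7). Hence $\nu=0$, and $dU(F)[XS]=\dot U\approx0$. ∎

This completes the proof of Proposition 2.1.

The operator $U$ is also the S-matrix of an interacting field. No diagram of $\mu$ has a vertex with only one line attached, so $\mu(F+\phi(J))=\mu(F)$. By (1.5),
$$U(F+\phi(J))=T(\phi(J))\circ U(F)(\phi+RJ). \tag{2.9}$$
For $\Phi=u\,\bar U\circ\delta U/\delta J$ at $J=0$, this gives
$$\Phi=\phi+R\mathcal J=\bar U\circ\phi\circ U+A\mathcal J,\qquad \mathcal J_a=u\,\bar U\circ\delta_aU.$$
Thus $\Phi$ is hermitian, with incoming field $\phi$ and outgoing field $\bar U\circ\phi\circ U$.

### 2.5 The one-loop level

**Proposition 2.2.** *Up to diagrams with three or more loops, $\mu(F)=\frac12\operatorname{Tr}\log(1-RF'')$.*

*Proof:* A strongly connected diagram with one loop is a closed cycle. So the one-loop part is $\sum_n a_n\operatorname{Tr}(RF'')^n$, with universal numbers $a_n$. To find them, take $F$ quadratic, for which this is all of $\mu$, and $X^a=(L\phi)^a$.

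The variation of $F''$ is $-L^T(K-F'')-(K-F'')L$. With $\lambda_n=\operatorname{Tr}[(RF'')^nL+(F''R)^nL^T]$, equation (2.8) reads
$$\sum_{n\ge1}na_n(\lambda_n-\lambda_{n-1})=\tfrac12\lambda_0.$$
For $L=f\otimes f$ and $F''=gf\otimes f$ we have $\lambda_n=2(f\cdot f)(g\,fRf)^n$. Choosing $fRf\neq0$ and comparing powers of $g$, we obtain $na_n=-\frac12$. ∎

This is DeWitt's measure [13]. The higher terms of (2.6) show that it is not sufficient at three loops.

The nonplanar one-loop vertices need no cutoff. For each ordering of the star products, the phase depends on the loop momentum $k$ through $e^{-iky}$, where $y^\mu=\theta^{\mu\nu}q_\nu$ and $q$ is a sum of external momenta. By (A.3), the integral is finite for $y^2\ne0$, and it vanishes unless $y$ lies in the forward cone. For the fish graph with momentum $p$ it equals
$$\frac1{8\pi}\int_0^1d\alpha\;J_0\Big(\sqrt{y^2\,\big(m^2-\alpha(1-\alpha)p^2\big)}\Big).$$
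This is the type of term that was found to spoil the cutting rules in [3]. For $\theta^{0i}=0$ the vector $y$ is never timelike, and such terms are absent.

## 3 The approach of the polar part

### 3.1 Nonlinear Ward identities

Lemma 2.2 uses that $X$ is affine. Nonlinear transformations can be reached in another way. The identity (1.7) says that the S-matrix does not change along certain directions in the space of interactions. It is therefore inherited by every function of $T$ and $\bar T$. We define
$$U^{\rm p}(F)=T(F)\circ M^{-1/2},\qquad M=\bar T(F)\circ T(F), \tag{3.1}$$
where the root is the binomial series in $M-1$ with respect to $\circ$.

**Proposition 3.1.** *$U^{\rm p}$ satisfies (U), (E) and (W) to all orders. It is Poincaré covariant, obeys (2.9), and has the tree diagrams of $T$.*

*Proof:* $M$ is real, so $\bar U^{\rm p}\circ U^{\rm p}=M^{-1/2}\circ M\circ M^{-1/2}=1$. Covariance is inherited from $T$. By (1.5), a source multiplies $T$ from the left by a unitary and shifts its argument. The unitary drops out of $M$, and the shift is an automorphism of $\circ$. This gives (2.9).

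Let $\operatorname{div}X=c$ be constant, which covers both (E) and (W). By (1.9), the variation along $XS$ is $dT\approx-cT$ with real $c$. Hence $dM\approx-2cM$ and $d(M^{-1/2})\approx cM^{-1/2}$, so that $dU^{\rm p}\approx0$.

Finally, $M$ is the pointwise exponential of a sum of connected diagrams with vertices from $\bar T$ and from $T$. Such a diagram with $l$ loops is a real functional times $u^{l-1}$. Since $M$ is even in $u$, the trees cancel. Thus $M$ and $M^{-1/2}$ contain no negative powers of $u$. In (3.1), each derivative acting on $T$ produces at most one factor $u^{-1}$ relative to $T$, and it comes with a factor $u$ from (1.1). The pointwise logarithms of $U^{\rm p}$ and $T$ therefore have the same term of order $u^{-1}$. ∎

If $F$ and $G$ are spacelike separated, $T(F+G)$ splits into commuting factors, and so does $U^{\rm p}(F+G)$. For consecutive interactions this fails in general, because the polar part of a product need not be the product of the polar parts.

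### 3.2 The BRS current in NCQED

The proofs of (U) and (W) use only an associative algebra with an involution. They apply unchanged to spinors, gauge fields and ghosts, with the adjoint taken in the indefinite metric.

Suppose the modified Feynman rules of NCQED are regularized so that the BRS current identity holds in the form (1.7), and so that the hermitian BRS charge $Q$ commutes with $T$. The current identity then passes to $U^{\rm p}$. Moreover, $Q$ commutes with $T^\dagger$, hence with $U^{\rm p}$, which therefore induces a unitary operator on $\ker Q/\operatorname{im}Q$. No condition on $\theta^{0i}$ enters.

We do not construct such a regularization. On the tree level none is needed. The amplitudes are those of the gauge invariant classical action, so the violation found in [5] does not occur.

## 4 The conflict between causal factorization and nonlinear Ward identities

**Proposition 4.1.** *No perturbation theory satisfies (U), (C) and (W). The contradiction involves only $U_1$ and $U_2$.*

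Neither covariance nor a diagrammatic form is assumed here. We first show two lemmas.

Let $V$ be the space of real test functions of compact support, and $\mathcal P$ the algebra of real polynomials in the $\phi(f)$, $f\in V$. Their restrictions to solutions form the symmetric algebra $\mathcal W$ over $V/KV$. We use two standard facts about the Klein-Gordon equation: $\Delta$ is nondegenerate on $V/KV$, and every class has a representative supported in any given open time slab.

Replace $u$ in (1.1) and (1.2) by a real indeterminate $v$, and define
$$\sigma:\mathcal P\to\mathcal W[v],\qquad \sigma(F)=\mathcal TF\big|_{\text{solutions}},\qquad \{a,b\}=v^{-1}(a\circ b-b\circ a).$$
With this bracket, $\mathcal W[v]$ is a real Lie algebra. The second part of the first lemma is an infinitesimal form of the Morse lemma for volume preserving maps [19].

**Lemma 4.1.** *(i) Every element of $\mathcal W[v]$ equals $\sigma(F)$ for some $F\in\mathcal P$ supported in a given open time slab.*

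*(ii) If $\sigma(F)=0$, then $F=XS_0$, where $\operatorname{div}X=0$ and $X$ is a finite sum of constant vector fields from $V$ with coefficients in $\mathcal P$.*

*Proof:* (i) Given $F$ in the slab, choose $h\in V$ in the slab, with $hKh\ne0$ and with support disjoint from that of $F$. Since $DKh=h$, there are no contractions between $\phi(Kh)$ and $F$. Hence
$$\sigma\big(\phi(Kh)^2F\big)=v\,(hKh)\,\sigma(F).$$
So the image is stable under multiplication by $v$. Any $a\in\mathcal W$ has a representative $F$ of the same degree in the slab, and $\sigma(F)-a$ has lower degree in $\phi$. The claim follows by induction on the degree.

(ii) The form $D$ is nondegenerate on $KV$, because $D(Kh,Kh')=hKh'$. We can therefore choose a finite-dimensional space $W\subset V$ that contains the test functions of $F$, such that $W_0=W\cap KV$ is nondegenerate and of dimension at least 3.

Choose a basis $Kh_i$ of $W_0$ with $h_iKh_j=\eta_i\delta_{ij}$ and $\eta_i=\pm1$, and put $e_i=\phi(Kh_i)$. The $D$-orthogonal complement of $W_0$ in $W$ gives further coordinates $\zeta$. On solutions the $e_i$ vanish, while the $\zeta$ remain independent. There are no contractions between the two sets, and the contractions among the $\zeta$ act invertibly. Thus $\sigma(F)=0$ means
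$$(\nabla^2)^kF\big|_{e=0}=0\quad\text{for all }k\ge0,\qquad \nabla^2=\sum_i\eta_i\,\partial_{e_i}^2. \tag{4.1}$$

The vector field $H_i=h_i^a\delta_a$ acts on polynomials in $(e,\zeta)$ as $\eta_i\partial_{e_i}$, and $H_iS_0=-e_i$. For any such polynomial $B$, the field $X=(H_jB)H_i-(H_iB)H_j$ has zero divergence, and
$$XS_0=\ell_{ij}B,\qquad \ell_{ij}=e_j\eta_i\partial_{e_i}-e_i\eta_j\partial_{e_j}.$$
The $\ell_{ij}$ span the semisimple Lie algebra $\mathfrak{so}(\eta)$, whose invariants are the polynomials in $r=\sum_i\eta_ie_i^2$. By complete reducibility,
$$F=\sum_k b_k(\zeta)\,r^k+\sum_{i<j}\ell_{ij}B_{ij}.$$
The expressions in (4.1) vanish on the second sum. On the first sum, the $k$-th one gives a nonzero multiple of $b_k$. Hence all $b_k$ vanish. ∎

**Lemma 4.2.** *If $U$ satisfies (C) and (W), then $\hat U_1(F)=\rho(\sigma(F))$ on $\mathcal P$, where $\rho$ is real-linear and $\rho(\{a,b\})=[\rho(a),\rho(b)]$.*

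*Proof:* The two lowest orders of (W) are
$$U_1(XS_0)\approx0,\qquad U_2(F,XS_0)+U_1(XF)\approx0.$$
By the first equation and Lemma 4.1, $\rho$ is well defined on all of $\mathcal W[v]$.

Let $a=\sigma(F)$. Choose $G_+$ later and $G_-$ earlier than $F$, with $\sigma(G_\pm)=b$. Then $G_+-G_-=XS_0$ with $\operatorname{div}X=0$. The second equation and (C) give
$$\rho(\sigma(XF))=\hat U_2(F,G_-)-\hat U_2(F,G_+)=[\rho(a),\rho(b)].$$
The series $T$, with $u$ replaced by $v$, also satisfies (C) and (W), and its first order is $\sigma/v$. For it, the same computation gives $\sigma(XF)=\{a,b\}$. ∎

*Proof of Proposition 4.1:* The argument is a variant of Groenewold's [20]. For linear $z\in\mathcal W$ we have $\rho(z)=\hat z/u$.

If an operator $\hat B$ commutes with all $\hat z$, then $B$ has zero derivative along all solutions $\Delta f$, so $\hat B$ is a multiple of 1. In particular $\rho(v^k)=c_k/u$ with numbers $c_k$. The bracket of two linear elements gives $c_0=1$. By (U), $\hat U_1$ is antihermitian, so all $c_k$ are real.

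We claim that
$$d_k(a):=\rho(v^ka)-c_k\,\hat a/u=0\qquad\text{for all }a\in\mathcal W. \tag{4.2}$$
We treat $k=0$ first, and use induction on the degree $n$ of $a$. The claim holds for $n=0$, and for $k=0$ also for $n=1$.

In the induction step, $[\hat z/u,d_k(a)]=d_k(\{z,a\})=0$, so $d_k(a)$ is a multiple of 1. In particular, from the step $k=0$, $n=2$ onwards, $\rho(b)-\hat b/u$ is known to be central for quadratic $b$. For such $b$, the bracket $\{b,a\}$ is the Poisson bracket, and
$$d_k(\{b,a\})=[\hat b/u,d_k(a)]=0.$$
Given a linear $z\neq0$, choose a linear $z'$ with $\{z',z\}=1$. Then $\{zz',z^n\}=nz^n$, so $d_k(z^n)=0$. These powers span the homogeneous polynomials of degree $n$, which proves (4.2).

Now take linear $q,p$ with $\{q,p\}=1$. From (1.1),
$$\{vq,vp\}=v^2,\qquad \{q^3,p^3\}=9q^2p^2+\tfrac32v^2.$$
We apply $\rho$ and use (4.2). The first relation gives $c_2=c_1^2$. In the second, the commutator of the operators produces $u^2$ in place of $v^2$, so $c_2=u^2=-\hbar^2$. This is impossible for real $c_1$. ∎

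It follows that the theory of chapter 2 violates (W), that the theory of chapter 3 violates (C), and that $T$ violates (U).

## 5 Retarded functions and the Yang-Feldman approach

### 5.1 The violation of unitarity

We now remove the cutoff. Consider six complex fields of masses $m_1,\dots,m_6$, with $m_1\ne m_5$, and
$$F=g\int d^4x\;\big(\phi_1\star\phi_2\star\phi_3\star\phi_4\star\phi_5\star\phi_6+\text{c.c.}\big). \tag{5.1}$$
We take $\theta$ in standard form, with $\theta^{01}\neq0$, $\theta^{23}$ arbitrary, and the other independent components zero. The model has no self-contractions, and the species of the external fields single out one diagram.

**Proposition 5.1.** *In the model (5.1), the outgoing field violates the canonical commutation relations at order $g^2$*

*(i) on the two-loop level in the modified theory of [6, 12];*

*(ii) on the one-loop level in the Yang-Feldman approach [9], with the operators ordered as in the star product.*

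*In neither case does a unitary operator map the incoming to the outgoing field.*

*Proof:* In both approaches $\Phi=\phi+R\mathcal J$ and $\Phi_{\rm out}=\phi+\Delta\mathcal J$, where $\mathcal J_a=F_a+\mathcal J^{(2)}_a+\dots$ and $F_a=\delta_aF$. With commutators taken in the product $\circ$, we have to second order
$$[\Phi_{\rm out}^a,\Phi_{\rm out}^b]=u\Delta^{ab}+u\,\Delta^{ac}\Delta^{bd}\,\Omega_{cd},\qquad \Omega_{ab}=\delta_a\mathcal J^{(2)}_b-\delta_b\mathcal J^{(2)}_a+u^{-1}[F_a,F_b].$$
We have to show that $\Omega$ does not vanish on the mass shell. Terms with different external fields cannot cancel each other. A counterterm of order $g^2$ in the action adds a gradient to $\mathcal J^{(2)}$ and drops out of $\Omega$.

(i) The rules of [6] place no restriction on the inner lines $\Delta^{(1)}$. These are exactly the contractions that convert Weyl order into normal order. The functional $\mathcal J$ therefore consists of the allowed diagrams with retarded lines only.

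At second order, an odd number of lines runs from the first vertex to the second. No line may run back, as it would close a cycle. Writing $BR^kC$ for the $k$-fold contraction of $B$ and $C$ with $R$, we have
$$\mathcal J_a^{(2)}=\sum_{k\text{ odd}}\frac{(u/2)^{k-1}}{k!}\,F_aR^kF,\qquad \Omega_{ab}=\sum_{k\text{ odd}}\frac{(u/2)^{k-1}}{k!}\,F_a\big(\Delta^k-R^k+A^k\big)F_b. \tag{5.2}$$

Let $a$ belong to $\phi_2$ and $b$ to $\phi_2^\dagger$, and consider the coefficient of $\phi_4\phi_6\phi_4^\dagger\phi_6^\dagger$. It has $k=3$, with lines of the species 1, 3 and 5. For $j=2,4,6$, let $p_j$ be the incoming and $p_j'$ the outgoing momenta. Put $q_j=p_j-p_j'$ and $P=\sum_jp_j$.

The two vertices carry conjugate phases, in which the terms bilinear in the inner momenta $k_j$ cancel. Since $\sum_jq_j=0$, what remains is
$$\exp\big(ik_3\theta q_2+ik_5\theta(q_2+q_4)\big),$$
times a phase that depends only on the external momenta. This factor translates the three lines by $y_1=0$, $y_3=\theta q_2$ and $y_5=\theta(q_2+q_4)$. Up to a nonzero factor and momentum conservation, the coefficient is
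$$I=\int d^4x\;e^{-iPx}\big(\Delta_1\Delta_3\Delta_5-R_1R_3R_5+A_1A_3A_5\big),$$
where line $j$ has mass $m_j$ and argument $x-y_j$.

Choose $q_2=q_4=(0,\kappa,0,0)$ and $q_6=-2q_2$. The on-shell momenta $p_j=(E_j,\mathbf q_j/2)$ and $p_j'=(E_j,-\mathbf q_j/2)$ realize this choice. For a suitable sign of $\kappa$, the vector $y=\theta q_2$ is future timelike, and the translations are $0$, $y$ and $2y$. Then $A_iR_j=0$ for $i<j$, and
$$I=\int d^4x\;e^{-iPx}\big(R_1A_3A_5-R_1R_3A_5\big).$$

By (A.2), $R_1A_3$ is a finite measure on the double cone between $0$ and $y$, with total mass $1/8\pi+O(\kappa^2)$. On this double cone, $A_5$ is smooth and equals $-m_5^2/8\pi+O(\kappa^2)$ by (A.1). The second term is treated in the same way, with $R_1$ as the smooth factor. Hence
$$\lim_{\kappa\to0}I=\frac{m_1^2-m_5^2}{64\pi^2}\neq0.$$
So $I\ne0$ for small $\kappa\neq0$ of that sign. By continuity, the same holds on an open set of physical momenta.

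(ii) Let $a$ belong to $\phi_2$ and $b$ to $\phi_4^\dagger$, so that
$$F_a=g\,\phi_3\star\phi_4\star\phi_5\star\phi_6\star\phi_1,\qquad F_b=g\,\phi_3^\dagger\star\phi_2^\dagger\star\phi_1^\dagger\star\phi_6^\dagger\star\phi_5^\dagger.$$
Consider the part of $\Omega_{ab}$ with exactly the two lines 1 and 3. The commutator $[F_a,F_b]$ contains only odd numbers of lines and does not contribute.

In $\mathcal J_a^{(2)}$, either $\phi_1$ or $\phi_3$ is replaced by its first order correction, and the other one is contracted with this correction according to (1.1). As $\phi_3$ stands to the left of $\phi_1$, the result is
$$\frac u2(\Delta_3R_1-R_3\Delta_1)=\frac u2(A_1R_3-R_1A_3).$$
In $F_b$ the species 3 again stands to the left of the species 1. So $\mathcal J_b^{(2)}$ gives the same expression with the two vertices exchanged, that is, with $R\leftrightarrow A$. The contribution to $\Omega_{ab}$ is $u(R_1A_3-A_1R_3)$.

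The relative translation of the two lines is again $y=\theta q_2$. Take $q_2$ as before, $q_4=-q_2$ and $q_5=q_6=0$. Then $A_1R_3=0$, and the integral tends to $u/8\pi\neq0$ as $\kappa\to0$. We conclude as in (i). ∎

### 5.2 Composite operators

In its chapter on retarded functions, [6] defines composite operators differently from (1.6), namely by repeated differentiation with respect to a source $j'$. For a unitary family $U[J]$, the equation of motion in that sense reads
$$\Phi_J:=u\,\bar U\circ\frac{\delta U}{\delta J}=\phi+RJ+R\mathcal J,\qquad \mathcal J_a=F_a\Big(u\frac{\delta}{\delta j'}\Big)Z\Big|_{j'=0}, \tag{5.3}$$
where $Z=\bar U[J-j'/2]\circ U[J+j'/2]$. The following shows that this definition has to be given up.

**Proposition 5.2.** *In the model (5.1), no unitary series $U[J]$ satisfies both (5.3) and $\Phi_{\rm out}=\bar U[0]\circ\phi\circ U[0]$.*

*Proof:* The field $\Phi_J$ up to order $g^n$ determines $Z$ up to order $g^n$, by integration along the segment between the two sources. At order zero, $Z=e^{j'\psi/u}$ with $\psi=\phi+RJ$. Hence $\mathcal J_a^{(1)}=F_a(\psi)$.

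This is also the first order current of $T(F+\phi(J))$, which is unitary to first order because $\tau F=0$. We may therefore compute the first order of $Z$ from (1.5):
$$Z=e^{j'\psi/u}\Big(1+\frac1u\big[F(\psi+Aj'/2)-F(\psi-Aj'/2)\big]\Big)+O(g^2).$$
Inserting this into (5.3) at $J=0$ gives the current (5.2). Part (i) of Proposition 5.1 now applies. ∎

## Outlook

For cutoff scalar interactions, unitarity is compatible to all orders with covariance, causal factorization, and the classical equations of motion and linear currents. If all Ward identities with unit Jacobian are demanded, causal factorization must be abandoned, and the other properties can be kept.

Two questions remain open. The first is the removal of the cutoff. The nonplanar one-loop vertices of the measure are finite, but the Feynman diagrams still have to be renormalized, and the mixing of ultraviolet and infrared divergences is untouched.

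The second concerns gauge theories. Proposition 4.1 excludes a prescription that works for all interactions and all volume preserving transformations. It leaves open whether a measure adapted to one particular BRS transformation can be both unitary and causal.

## Appendix: Useful relations

The retarded propagator of mass $m$ is
$$R_m(x)=\vartheta(x^0)\Big[\frac{\delta(x^2)}{2\pi}-\vartheta(x^2)\,\frac{m\,J_1(m\sqrt{x^2})}{4\pi\sqrt{x^2}}\Big]. \tag{A.1}$$
It is entire in $m^2$. Inside the cone it equals $-m^2/8\pi+O(x^2)$.

For $y=(t,\mathbf 0)$ with $t>0$, the singular cones of $R_m(x)$ and $R_{m'}(y-x)$ meet transversally. The product of the two $\delta$-terms is a positive measure of mass
$$\frac1{4\pi^2}\int\frac{d^3x}{2|\mathbf x|}\,\delta(t^2-2t|\mathbf x|)=\frac1{8\pi}.$$
The other three terms have total variation $O(t^2)$. Hence
$$\int d^4x\;R_m(x)\,R_{m'}(y-x)=\frac1{8\pi}+O(t^2), \tag{A.2}$$
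and the total variation has the same expansion.

In momentum space, $\tilde R_m(k)=(m^2-k^2)^{-1}$ with $\operatorname{Im}k^0>0$. This imaginary part may be taken so large that no convex combination of the denominators in a closed cycle vanishes. Feynman parameters then give, as distributions in $y$,
$$\int\frac{d^4k}{(2\pi)^4}\,e^{-iky}\prod_{j=1}^n\tilde R_{m_j}(k+P_j)=\int_{\alpha_j\ge0} d^n\alpha\;\delta\Big(1-\sum_j\alpha_j\Big)\,e^{iy\bar P}\Big(-\frac{\partial}{\partial \bar m^2}\Big)^{n-1}R_{\bar m}(y), \tag{A.3}$$
where $\bar P=\sum_j\alpha_jP_j$ and $\bar m^2=\sum_j\alpha_j(m_j^2-P_j^2)+\bar P^2$.
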